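# On Wan's genus stability conjecture in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-adic étale cohomology of a family of ordinary varieties over a curve in characteristic $p$ defines a tower of curves $X_n$, whose Galois group is a $p$-adic Lie group of some dimension $d$. Wan conjectured that the genus of $X_n$ is eventually a polynomial in $p^n$ of degree at most $d+1$. We prove, for representations of any rank, that this holds on each residue class of $n$ modulo a fixed integer. An example shows that the residue classes are necessary.

The result follows from an exact description of the ramification filtration at each boundary point. The method comes from the two-tower isomorphism in characteristic $p$: we read the ramification off a point of a negative Banach–Colmez space, on which Frobenius acts linearly.

## 1. Introduction and main results

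The Galois group $G$ of a $p$-adic Lie extension of a local field carries two filtrations, the ramification filtration $G^u$ and the congruence filtration $G(n)$. In characteristic $0$, Sen [Sen] proved that they agree up to normalization and a bounded shift. Nothing similar holds in characteristic $p$, where the breaks of a $\mathbb Z_p$-extension can grow arbitrarily fast.

Extensions that come from geometry behave better. The model is Igusa's tower [Ig], [KaMa, Ch. 12]. At a supersingular point, the last upper break of its level $p^{n+1}$ is
$$u_n=(p+1)\frac{p^n-1}{p-1}.\tag{1.0.1}$$
Consequently the genus of the Igusa curves is a polynomial in $p^n$. Wan's *genus stability conjecture* [Wan, §5] predicts the same for the tower attached to any ordinary family. The closest earlier results are these.

- Gross [Gr] and Chai [Ch] studied the ramification of towers attached to deformations of one-dimensional formal groups.
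- Kosters and Wan [KW] computed the genus of a general $\mathbb Z_p$-tower from its Artin–Schreier–Witt equation.
- Kramer-Miller [KM1] proved the conjecture for representations of rank one, in a form which lets the polynomial depend on $n$ modulo a fixed integer.

To our knowledge, no exact formula has been proved for general representations of higher rank. There the group need not be abelian, and one has to control the whole ramification filtration rather than a single sequence of conductors.

Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou [B+] recently found a second description of the infinite-level strata of Lubin–Tate space in characteristic $p$. These strata are towers over open subsets of negative Banach–Colmez spaces. They use this to compute cohomology in chromatic homotopy theory. We use the same change of sides to compute ramification, and obtain:

**Theorem.** *Wan's conjecture holds in every rank, up to a periodic dependence on $n$ which cannot be removed.*

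### 1.1. Main results

Let $k=\overline{\mathbb F}_p$, let $X/k$ be a smooth projective connected curve, and let $U\subset X$ be a dense open subset. Let $\mathcal M$ be an overconvergent $F$-isocrystal on $U$ whose slopes are constant integers. After a Tate twist, the piece of slope $\lambda$ is a $\mathbb Q_p$-representation $V_\lambda$ of $\pi_1(U)$.

Call a continuous representation $\rho\colon\pi_1(U)\to\mathrm{GL}_r(\mathbb Z_p)$ *ordinary geometric* if, for some such $\mathcal M$, it factors through the image of $\pi_1(U)$ in $\prod_\lambda\mathrm{GL}(V_\lambda)$. The basic example is a lattice in $R^i\pi_*\mathbb Q_p$, for a smooth proper family $\pi\colon Y\to U$ with ordinary fibers. Here $\mathcal M$ is the relative crystalline cohomology, which is overconvergent by [MT], and we shrink $U$ if necessary.

Let $X_n\to X$ be the connected cover cut out by $\rho$ modulo $p^n$, let $g_n$ be its genus, and let $d$ be the dimension of the image of $\rho$. Towers over finite fields are included by base change.

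**Conjecture 1.1.1** (Wan). *If $\rho$ comes from an ordinary family, then for large $n$ the genus $g_n$ is a polynomial in $p^n$ of degree at most $d+1$.*

**Theorem A.** *Let $\rho$ be ordinary geometric. There are an integer $f\ge1$ and polynomials $Q_0,\dots,Q_{f-1}\in\mathbb Q[y]$ of degree at most $d+1$ such that*
$$g_n=Q_{n\bmod f}(p^n)\qquad\text{for all large }n.$$
*They all have degree $d+1$ if some inertia group has infinite image.*

**Theorem B.** *For each $p\geq5$ there is a family of ordinary abelian surfaces over an open subset of $\mathbb P^1$ such that the genus of the tower attached to $R^2\pi_*\mathbb Z_p$ is not eventually a polynomial in $p^n$.*

So Conjecture 1.1.1 is false as literally stated, and Theorem A is its correct form.

Theorem A is deduced from a local statement. Put $K=k((t))$. At a point of $X\setminus U$, the isocrystal $\mathcal M$ gives a $(\varphi,\nabla)$-module $M$ over the bounded Robba ring $\mathcal E^\dagger$, with integral generic slopes. Its *monodromy group* is the image of $G_K$ in $\prod_\lambda\mathrm{GL}(V_\lambda)$.

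**Theorem C.** *Let $M$ be a $(\varphi,\nabla)$-module over $\mathcal E^\dagger$ with integral generic slopes. Let $G$ be a quotient of its monodromy group by a closed normal subgroup, and let $\mathfrak g=\operatorname{Lie}G$. There are an integer $f\geq1$, lattices $\Lambda_1,\dots,\Lambda_s\subset\mathfrak g$, and functions*
$$u_i(j)=A_ip^{fj}+B_i\qquad(0\le i\le s),$$
*with $A_i\in\mathbb Q_{>0}$, $B_i\in\mathbb Q$ and $u_s(j)=u_0(j+1)$, with the following property. For all large $j$, the numbers $u_i(j)$ increase with $i$, and*
$$G^u=\exp(p^{fj}\Lambda_i)\qquad\text{for }u_{i-1}(j)<u\le u_i(j).$$

**Remark 1.1.2.** In rank one, [KM1] also treats non-integral slopes, which lie outside Wan's ordinary setting. We do not treat them. Kramer-Miller has also related slope filtrations to logarithmic decay [KM2], and has announced growth estimates for conductors in the spirit of Sen's theorem. We claim no priority for estimates of that kind. The new point here is the exact periodicity of the entire filtration.

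### 1.2. Overview of the proof and the period point

Let $C$ be the completed algebraic closure of $K$, and suppose for simplicity that the slopes are $0$ and $1$. Choose bases of $V_0$ and $V_1$, that is, a $C$-point of the tower. The vector bundle on the Fargues–Fontaine curve attached to $M$ then becomes an extension of copies of $\mathcal O$ by copies of $\mathcal O(-1)$. Its class is a matrix $\xi$ with entries in the negative Banach–Colmez space $\mathrm{BC}(-1)(C)$. We call $\xi$ the *period point*.

For the ordinary stratum of Lubin–Tate space, this is the map $\mathrm{LT}^\infty_{h,1}\to\Omega_{h,1}$ of [B+, §2.6], up to duality. That map rests on a theorem of Gleason, Ivanov and Zillinger [GIZ]. We need the theorem only over a geometric point, where it is the reverse filtration of de Jong [dJ] and Kedlaya [Ke1].

The advantage of the Banach–Colmez side is the identity
$$\xi=p^m\varphi^m(\xi)\qquad\text{in }\mathrm{BC}(-1)(C).\tag{1.2.1}$$
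It lets us replace the extension class by one which is divisible by $p^m$ and has poles of order about $p^m$. The proof then has three steps.

*Step 1: linearize.* The group $G^u$ is the monodromy of the tower over a disc of depth $u$. For $u$ of order $p^m$, we use (1.2.1) to show that this monodromy is given, to any fixed relative precision, by an Artin–Schreier–Witt equation. The equation is linear in $\varphi^m(\xi)$, and its coefficients do not depend on $m$. This is Theorem 3.3.1.

*Step 2: show that a fixed precision suffices.* This uses a lower bound on ramification which holds for every $p$-adic Lie extension of $K$.

*Step 3: follow the Frobenius orbit.* The valuation of a fixed linear expression in $\varphi^m(\xi)$ is eventually affine in $p^m$ on residue classes of $m$. This gives the numbers $u_i(j)$.

### 1.3. Outline of the paper

Section 2 interprets ramification in terms of discs and proves the lower bound. Section 3 constructs the period point and carries out Step 1. Section 4 proves Theorem C, and Section 5 proves Theorems A and B.

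### Notation

- $v$ is the valuation on $C$ with $v(t)=1$. The residue field of $C$ is $k$ and its value group is $\mathbb Q$. We fix compatible rational powers of $t$.
- $\mathcal O_{\mathcal E}$ is the $p$-adic completion of $W(k)((T))$, with $\varphi(T)=T^p$. We put $\mathcal E=\mathcal O_{\mathcal E}[1/p]$, and $\mathcal E^\dagger\subset\mathcal E$ is the overconvergent subfield. We embed $\mathcal O_{\mathcal E}$ in $W(C)$ by $T\mapsto[t]$.
- $V_\lambda=(M\otimes W(C)[1/p])^{\varphi=p^\lambda}$.
- For rational $u>0$, $D_u$ is the closed disc $v(z)\ge u$ over $C$. Its ring of functions has completed perfection $R_u$, with Gauss valuation $v$. We put $Z=[z]$.
- For $x=\sum p^i[x_i]$ in $W(C)$ or $W(R_u)$, we put $v_n(x)=\min_{i<n}v(x_i)$. For a matrix we take the minimum over its entries. Then
$$v_n(x+y)\ge\min(v_n(x),v_n(y)),\qquad v_n(xy)\ge v_n(x)+v_n(y),$$
$$v_n(\varphi x)=p\,v_n(x),\qquad v_n(p^ix)=v_{n-i}(x).$$
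- An element is *small modulo $p^n$* if $v_n>0$. It is *small* if this holds for all $n$.
- $W^\dagger(C)$ is the ring of $x\in W(C)$ with $v_n(x)\geq-cn$ for some $c$ and all $n$. It is a discrete valuation ring with completion $W(C)$.
- A basis $\mathbf e$ of a $\varphi$-module has *Frobenius matrix* $\Phi$ if $\varphi(\mathbf e)=\mathbf e\Phi$. The basis $\mathbf eg$ then has matrix $g^{-1}\Phi\varphi(g)$.

## 2. Ramification and monodromy on discs

This section concerns arbitrary representations of $G_K$. Its main result is Proposition 2.3.1.

### 2.1. The disc of depth $u$

The substitution $t\mapsto t(1+z)$ defines a homomorphism $K\to R_u$, and hence a homomorphism $\pi_1(D_u,0)\to G_K$. The following interpretation of ramification is well known; compare [AS].

**Lemma 2.1.1.** *The image of $\pi_1(D_u,0)$ in a finite quotient $G$ of $G_K$ is $G^u$.*

*Proof.* Let $k((\pi))/K$ be the corresponding extension, of degree $e$, and write $t=F(\pi)$ with $F\in k[[Y]]$. The induced cover of $D_u$ is the locus $v(F(Y)/t-1)\ge u$ in the open unit disc. By Weierstrass preparation, $F(Y)-t$ is a unit times $\prod_{g\in G}(Y-g\pi)$.

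Put $i(g)=e\,v(g\pi/\pi-1)$. Suppose that $\pi$ is a root nearest to $Y$, and put $y=e\,v(Y/\pi-1)$. For $y\geq 0$ we have
$$v(F(Y)/t-1)=\frac1e\sum_{g\in G}\min(y,i(g)).$$
This is Herbrand's function of $y$ [Ser, IV §3]. Let $\psi$ be its inverse. The cover is therefore the union of the discs $e\,v(Y/g\pi-1)\ge\psi(u)$. Any two of these are equal or disjoint, and the one containing $\pi$ has stabilizer $G_{\psi(u)}=G^u$. ∎

### 2.2. Artin–Schreier–Witt characters

Every element of $W_b(R_u)$ is uniquely a convergent sum $\sum a_\alpha Z^\alpha$, with $\alpha\in\mathbb Z[1/p]_{\geq0}$ and $a_\alpha\in W_b(C)$. Its valuation $v_b$ is $\min_\alpha(v_b(a_\alpha)+\alpha u)$.

For $y\in W_b(R_u)$, let $\chi_y\colon\pi_1(D_u,0)\to\mathbb Z/p^b$ be the character defined by the equation $\varphi(x)-x=y$. It is additive in $y$, and $\chi_{\varphi(y)}=\chi_y$. We use the same notation for matrices.

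**Lemma 2.2.1.**

1. *If $y$ is small, then $\chi_y=0$. If $h$ is a matrix with $h-1$ small, then $\gamma=h\varphi(h)\varphi^2(h)\cdots$ converges, $\gamma-1$ is small, and $\gamma^{-1}h\varphi(\gamma)=1$.*
2. *Let $y=\sum a_jZ^j\in W_b(R_u)$ be a finite sum over positive integers $j$ prime to $p$. Then $\chi_y=0$ if and only if $v_b(a_j)+ju>0$ for all $j$.*
3. *Let $m\geq b$. The local system modulo $p^{m+b}$ with Frobenius matrix $1+p^mY$ has monodromy representation $1-p^m\chi_Y$.*

*Proof.* Part (1) holds because $\varphi$ is topologically nilpotent on small elements. For (3), the basis changed by $1+p^mx$ is fixed by $\varphi$ exactly when $\varphi(x)-x=-Y$.

In (2), sufficiency follows from (1). For the converse, write $a_j=\sum_lp^l[a_{j,l}]$, and discard the small terms $p^l[a_{j,l}z^j]$. Suppose some term remains, and let $l$ be the least level at which one does. Modulo $p^{l+1}$, the character $\chi_y$ is $p^l$ times the Artin–Schreier character of a nonzero sum $\sum c_jw^j$. Here $w=z/t^u$, each $j$ is prime to $p$, and each nonzero $c_j$ has $v(c_j)\le0$.

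Suppose this sum equals $x^p-x$, with $x=\sum x_\alpha w^\alpha\in R_u$. Fix $j$ with $c_j\neq0$ and compare coefficients along $jp^{\mathbb Z}$. We find $x_{j/p^{i+1}}^p=x_{j/p^i}$ for $i\geq1$. Since the coefficients of $x$ tend to $0$, this forces $x_{j/p}=0$. Then $x_{jp^i}=(-c_j)^{p^i}$ for all $i\geq0$, and these do not tend to $0$. This is a contradiction. ∎

### 2.3. A lower bound for all representations

The positive breaks of a $\mathbb Z_p$-extension of $K$ satisfy $u_{n+1}\geq pu_n$. We need a nonabelian substitute. The normal form in its proof is familiar from Abrashkin's work [Ab].

**Proposition 2.3.1.** *Let $\rho\colon G_K\to\mathrm{GL}_r(\mathbb Z_p)$ be continuous with infinite image. There is $c>0$ such that, for all large $n$, $\rho$ modulo $p^n$ is nontrivial on $G_K^{cp^n}$.*

*Proof.* For a finite separable extension $K'/K$ we have $G_{K'}^w\subset G_K^{w/[K':K]}$. We may therefore assume that $\rho\equiv1$ modulo $p^2$.

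The associated étale $\varphi$-module over $\mathcal O_{\mathcal E}$ then has a Frobenius matrix congruent to $1$ modulo $p^2$. We have
$$K=(\varphi-1)K\oplus\bigoplus_{a>0,\ p\nmid a}kt^{-a}.$$
Successive changes of basis therefore bring the matrix to the form
$$\Phi=1+\sum_{a>0,\ p\nmid a}\Phi_aT^{-a},\qquad\Phi_a\in p^2M_r(W(k)),\quad\Phi_a\to0.$$
Some $\Phi_a$ is nonzero. Let $j(a)\geq2$ be the $p$-adic valuation of $\Phi_a$. For large $n$ put
$$u=\max\{a\,p^{n-1-j(a)}:j(a)<n\},\qquad\beta=u/p^{n-1}.$$
Then $u\ge cp^n$ for a fixed $c>0$. By Lemma 2.1.1 it suffices to show that $\rho$ modulo $p^n$ has nontrivial monodromy on $D_u$. We work modulo $p^n$.

*The center of the disc.* Put
$$\mathcal I=\sum_{j\ge2}p^j[t^{-\beta p^j}]\,W_n(\mathcal O_C).$$
This module is closed under multiplication, because $p^j+p^{j'}\le p^{j+j'}$. It contains the entries of $\Phi-1$.

We solve $e^{-1}\Phi\varphi(e)=1$ over $W_n(C)$, one power of $p$ at a time. At level $j$ we must solve equations $x-x^p=y$ with $v(y)\ge-\beta p^j$. Their solutions satisfy $v(x),v(x^p)\geq-\beta p^j$. Thus $e^{-1}-1$ and $\varphi(e)-1$ have entries in $\mathcal I$.

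*The whole disc.* Pull back along $T\mapsto[t(1+z)]$ and change basis by $e$. The Frobenius matrix becomes $1+e^{-1}\epsilon\,\varphi(e)$, where
$$\epsilon=\sum_a\Phi_a[t^{-a}]\big([1+z]^{-a}-1\big).$$
The Witt components of $[1+x]-1$ have the form $x+O(x^2)$, as one sees from the ghost components. Hence $[1+z]^{-a}-1=\sum_ip^i[y_{a,i}]$, where $y_{a,i}$ is $(-az)^{1/p^i}$ times a unit congruent to $1$.

So $\epsilon$ is a sum of terms $p^{i+j}[t^{-a}y_{a,i}]$ times matrices over $W(k)$, where $j=j(a)$ and $i+j\le n-1$. We have
$$v(t^{-a}y_{a,i})=up^{-i}-a\ \geq\ up^{-i}(1-p^{\,i+j+1-n})\ \geq\ 0.$$
This valuation is zero only if $i+j=n-1$ and $ap^i=u$. Since $p\nmid a$, this happens for exactly one pair $(a,i)$.

Now multiply any such term by a generator $p^{j'}[t^{-\beta p^{j'}}]$ of $\mathcal I$. The product vanishes unless $i+j+j'\le n-1$. In that case the element inside the Teichmüller bracket has valuation at least
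$$up^{-i}-\beta p^j-\beta p^{j'}\ \geq\ up^{-i}(1-p^{-j'}-p^{-j})\ >\ 0.$$

The Frobenius matrix is therefore $1+p^{n-1}[Y]$ plus a small matrix, where $Y$ is a nonzero matrix over $k$ times $(z/t^u)^{1/p^i}$. By Lemma 2.2.1(1) we can remove the small part, at the cost of changing $Y$ by a small matrix. The monodromy is then nontrivial by Lemma 2.2.1(2) and (3). ∎

## 3. The period point and the linearization theorem

Let $M$ be as in Theorem C, of rank $N$, with generic slopes $\lambda_1\le\dots\le\lambda_N$. We divide $N\times N$ matrices into blocks according to the slopes. The words *diagonal*, *triangular* and *unipotent* refer to these blocks, and $\operatorname{diag}(h)$ is the diagonal part of $h$.

Put $P=\operatorname{diag}(p^{\lambda_1},\dots,p^{\lambda_N})$. If we write a Frobenius matrix as $hP$, then a change of basis acts by
$$h\longmapsto g^{-1}h\,\tau(g),\qquad\tau(g)=P\varphi(g)P^{-1}.$$
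The operator $\tau$ applies $\varphi$ and multiplies the $(\lambda,\mu)$ block by $p^{\lambda-\mu}$. So $\tau$ contracts the lower blocks $p$-adically, and $\tau^{-1}$ contracts the upper blocks.

### 3.1. The slope pieces of an ordinary matrix

Let $R$ be $C$ or $R_u$. Call $h\in\mathrm{GL}_N(W(R))$ *ordinary* if it factors as $h_-h_0h_+$ over $W(R)$, with $h_-$ lower unipotent, $h_0$ diagonal and $h_+$ upper unipotent. This depends only on $h$ modulo $p$. The next lemma is an explicit form of the Newton–Hodge decomposition [Ka].

**Lemma 3.1.1.** *To each ordinary $h$ one can attach $g\in\mathrm{GL}_N(W(R))$, naturally in $R$, such that $\operatorname{lev}(h):=g^{-1}h\tau(g)$ is diagonal and invertible over $W(R)$, and the following hold.*

1. *Modulo $p^n$, both $g$ and $\operatorname{lev}(h)$ depend only on $h$ modulo $p^n$.*
2. *If $h\equiv1\pmod{p^m}$, then $\operatorname{lev}(h)\equiv\operatorname{diag}(h)\pmod{p^{2m}}$.*
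3. *If $h$ is lower unipotent, then so is $g$, and $\operatorname{lev}(h)=1$.*
4. *If $h-1$ is small, then there is a natural $\Gamma$, with $\Gamma-1$ small, such that $\Gamma^{-1}h\tau(\Gamma)=1$. Modulo $p^b$ it depends only on $h$ modulo $p^b$. If $h$ modulo $p^b$ is a series in $Z$, then $\Gamma$ modulo $p^b$ is a series in $Z^{1/p^b}$.*

*Proof.* Consider the two moves
$$h\longmapsto h_0h_+\tau(h_-),\qquad h\longmapsto\tau^{-1}(h_+)h_-h_0.$$
They are the changes of basis by $h_-$ and by $\tau^{-1}(h_+)^{-1}$, and they preserve ordinary matrices. A *round* consists of the first move followed by the second.

If $h_\pm\equiv1\pmod{p^j}$, then a round produces a matrix congruent to $h_0$ modulo $p^{j+1}$, and its changes of basis are congruent to $1$ modulo $p^j$. So the iteration converges, and modulo $p^n$ it stops after $n$ rounds. Each move is well defined modulo $p^n$, which gives (1).

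Matrices congruent to $1$ modulo $p^m$ multiply additively modulo $p^{2m}$. To that precision the moves do not change the diagonal part, which gives (2). Part (3) is clear.

For (4), the moves preserve smallness of $h-1$. Take $\Gamma=g\gamma$, where $\gamma$ is given by Lemma 2.2.1(1) applied to $\operatorname{lev}(h)$. Modulo $p^b$ the construction uses ring operations, limits, $\varphi$, and at most $b$ applications of $\varphi^{-1}$. ∎

Thus the slope pieces of the $\varphi$-module with matrix $hP$ form the local system with Frobenius matrix $\operatorname{lev}(h)$.

### 3.2. The period point

We use the following theorem, which is the two-tower construction over a geometric point.

**Theorem 3.2.1** ([dJ, §5], [Ke1, §5.4]). *For each $\lambda$, the part of $M\otimes W(C)[1/p]$ of slopes at least $\lambda$ is defined over $W^\dagger(C)[1/p]$. The graded piece of slope $\lambda$ of this filtration has a basis over $W^\dagger(C)[1/p]$ on which $\varphi$ acts by $p^\lambda$.*

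**Proposition 3.2.2.** *There exist a $G_K$-stable lattice $\mathbb V=\bigoplus\mathbb V_\lambda\subset\bigoplus V_\lambda$ with a basis $\mathbf f$, a positive integer $c_0$, a lower unipotent matrix $\Xi$ over $W(C)$, and matrices $\delta_i$ over $W(C)$ for $i\geq1$, with the following properties.*

1. *For all $n,i\geq1$ we have $v_n(\Xi^{\pm1})\ge-c_0n$ and $v_n(\delta_i)\ge-c_0(n+i)$.*
2. *For $u>c_0$, the pullback of $M$ to $W(R_u)[1/p]$ along $T\mapsto[t(1+z)]$ has a basis with Frobenius matrix*
$$(1+\delta)\,\Xi\,P,\qquad\delta=\sum_{i\ge1}\delta_iZ^i.$$
*At $z=0$ this basis differs from $\mathbf f$ by a lower unipotent matrix.*

*Proof. A Frobenius matrix in powers of $Z$.* Put $\iota(T)=T(1+Z)$ and $\varphi(Z)=Z^p$. Then $\varphi\iota(T)=\eta\cdot\iota\varphi(T)$, where
$$\eta=\frac{1+Z^p}{(1+Z)^p}\in1+pZ\,\mathbb Z_p[[Z]].$$
In a basis of $M\otimes\mathcal E$, let $\Phi$ be the Frobenius matrix, and let $N_j$ be the matrix of $T^j\nabla_{d/dT}^j/j!$. The Taylor isomorphism of the connection gives $\iota^*M$ the Frobenius matrix
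$$h(Z)P=\iota(\Phi)\sum_{j\ge0}(\eta-1)^j\,\iota\varphi(N_j).\tag{3.2.3}$$
The sum converges $p$-adically, because a connection with a Frobenius structure is convergent; see [Ke2, Ch. 17].

The elements $[t](1+Z)$ and $[t(1+z)]$ are congruent modulo $p$. So a second Taylor isomorphism identifies the module (3.2.3) over $W(R_u)[1/p]$ with the pullback in (2). This identification is the identity at $z=0$.

*An integral basis.* The module $M\otimes\mathcal E$ has a slope filtration which is stable under $\nabla$, with the smallest slope as a submodule [Ka]. Choose a basis adapted to it, lifting bases of unit-root lattices in the twisted graded pieces.

Then $h(Z)$ is upper triangular with bounded coefficients. Its diagonal part is invertible over $\mathcal O_{\mathcal E}[[Z]]$. Indeed, a unit-root lattice has a horizontal basis over the completed maximal unramified extension of $\mathcal O_{\mathcal E}$, so its matrices $N_j$ are integral.

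Change basis by a large power of $P$. This makes $h(Z)$ integral, and diagonal modulo $p$. Both properties persist under a change of basis congruent to $1$ modulo $p^{1+\lambda_N-\lambda_1}$. Since $M$ is dense in $M\otimes\mathcal E$, we may therefore assume that our basis $\mathbf e$ is a basis of $M$.

*Bounds on poles.* Put $w(\sum a_lT^l)=\min_l(v_p(a_l)+rl)$. For small $r>0$, this is finite on $\Phi$ and on $\varphi(N_1)$. The recursion
$$(j+1)N_{j+1}=\Big(T\tfrac d{dT}+N_1-j\Big)N_j$$
gives $w(\varphi(N_j))\ge-Bj$ for some $B$.

Only the terms $j\le i$ of (3.2.3) contribute to the coefficient $h_i$ of $Z^i$ in $h(Z)$. So $w(h_i)\ge-B'(i+1)$ for some $B'$. Since $h_i$ is integral, it follows that $v_n(h_i)\ge-(n+B'(i+1))/r$.

*The period point.* Apply Lemma 3.1.1 to $h(0)$ over $W(C)$, and then trivialize the diagonal blocks, using that $C$ is algebraically closed. This gives a basis $\mathbf f$ of the $W(C)$-span of $\mathbf e$ with $\varphi(\mathbf f)=\mathbf fP$. Its $\mathbb Z_p$-span $\mathbb V$ is the sum of the eigenlattices of $\varphi$ in that span, so it is stable under $G_K$.

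Intersect the filtration of Theorem 3.2.1 with the $W^\dagger(C)$-span of $\mathbf e$. By that theorem, the image of $\mathbf f$ in the graded pieces is a basis over $W^\dagger(C)$. Lift it to a basis $\mathbf eg$, with $g\in\mathrm{GL}_N(W^\dagger(C))$. Then $\mathbf eg=\mathbf fS^{-1}$ for a lower unipotent matrix $S$ over $W(C)$.

Put $\Xi=g^{-1}h(0)\tau(g)=S\,\tau(S)^{-1}$. The first expression shows that $\Xi$ is overconvergent. The second shows that it is integral and lower unipotent. Finally put $1+\delta=g^{-1}h(Z)h(0)^{-1}g$. Then (2) holds, and (1) holds for large $c_0$. ∎

Let $\xi$ be the matrix formed by the blocks of $\Xi$ in positions $(\lambda+1,\lambda)$. Changing the lifts in the last step changes $\xi$ by an element of the image of $1-p\varphi$. The entries of $\xi$ represent the points of $\mathrm{BC}(-1)(C)$ described in §1.2.

### 3.3. The linearization theorem

Put $\kappa=9c_0$ and $\mathfrak l=\bigoplus_\lambda\operatorname{End}(\mathbb V_\lambda)$. A *Frobenius sequence* in $W_b(C)$ is a sequence of the form
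$$m\longmapsto\sum_s\theta_s\,\varphi^m(\xi_s),$$
where the sum is finite and $\theta_s,\xi_s\in W_b(C)$ are fixed.

**Theorem 3.3.1.** *Fix $b\ge1$. There are matrices $a_j(m)\in\mathfrak l\otimes W_b(C)$, indexed by finitely many positive integers $j$ prime to $p$, whose entries are Frobenius sequences and which have the following property. For $m>b$ and rational $u\ge\kappa bp^m$, the group $\pi_1(D_u,0)$ acts on $\mathbb V/p^{m+b}$ by*
$$1+p^m\chi_y,\qquad y=\sum_ja_j(m)Z^j.$$

*Proof.* For the moment let $m\geq b$ and $u\geq\kappa bp^m$. Put $n=m+b$.

*Moving the period point.* Put $S_m=\Xi\,\tau(\Xi)\cdots\tau^{m-1}(\Xi)$. Then $\Xi\,\tau(S_m)=S_m\tau^m(\Xi)$. Changing basis by $S_m$ therefore replaces $(1+\delta)\Xi$ by
$$(1+\delta')\,\tau^m(\Xi),\qquad\delta'=S_m^{-1}\delta S_m.$$
This is the matrix form of (1.2.1). Since the slopes are integers,
$$\tau^m(\Xi)\equiv1+p^m\varphi^m(\xi)\pmod{p^{2m}}.\tag{3.3.2}$$

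We claim that $\delta'$ is small modulo $p^n$. Proposition 3.2.2(1) gives $v_n(\tau^i(\Xi^{\pm1}))\ge-c_0p^i(n-i)$ for $i<m$. Hence
$$v_n(S_m^{\pm1})\ \geq\ -c_0p^m\sum_{s\ge1}p^{-s}(b+s)\ \geq\ -3c_0bp^m.$$
We also have $v_n(\delta)\geq u-c_0(n+1)$, and $n+1<3bp^m$. Therefore $v_n(\delta')>u-9c_0bp^m\geq0$, as claimed.

*Removing the small part.* Let $\delta''$ be obtained from $\delta'$ by discarding the Teichmüller terms of level at least $n$. It is small. By Lemma 3.1.1(1), replacing $\delta'$ by $\delta''$ does not change the local system of slope pieces modulo $p^n$.

Choose $\Gamma$ for $1+\delta''$ as in Lemma 3.1.1(4), and put
$$\Delta=\tau(\Gamma)=(1+\delta'')^{-1}\Gamma.$$
Then $\Delta-1$ is small. Changing basis by $\Gamma$ replaces $(1+\delta'')\tau^m(\Xi)$ by $\Delta^{-1}\tau^m(\Xi)\Delta$. By (3.3.2) and Lemma 3.1.1(2), the local system of slope pieces modulo $p^n$ has Frobenius matrix
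$$1+p^mY_m,\qquad Y_m=\operatorname{diag}\big(\Delta^{-1}\varphi^m(\xi)\,\Delta\big)\in\mathfrak l\otimes W_b(R_u).$$

Every change of basis used here is lower unipotent at $z=0$, by Lemma 3.1.1(3) and naturality. An eigenbasis of $\varphi$ which differs from $\mathbf f$ by a lower unipotent matrix equals $\mathbf f$, because $\tau$ contracts the lower blocks. So the final basis at $z=0$ is $\mathbf f$, for every $m$. By Lemma 2.2.1(3), the monodromy on $\mathbb V/p^n$ is $1-p^m\chi_{Y_m}$.

*Independence of $m$.* We have $S_m\equiv S_b\pmod{p^b}$. So $\delta''$ modulo $p^b$ does not depend on $m$, and it is a series in $Z$. It is already small modulo $p^b$ on the disc of depth $u_*=\kappa bp^b$, by the case $m=b$.

By Lemma 3.1.1(4), the matrices $\Delta^{\pm1}$ modulo $p^b$ are therefore fixed series in $Z^{1/p^b}$, with constant term $1$ and with $v_b\ge0$ on $D_{u_*}$. It follows that
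$$Y_m=\sum_{\alpha\in p^{-b}\mathbb Z_{>0}}\Theta_\alpha\big(\varphi^m(\xi)\big)Z^\alpha.$$
Here each $\Theta_\alpha$ is a $W_b(C)$-linear map which does not depend on $m$, and whose coefficients satisfy $v_b\geq-\alpha u_*$. There is no constant term, because $\operatorname{diag}(\xi)=0$.

Now let $m>b$. Then $u-u_*\geq\kappa bp^m/2$, while $v_b(\varphi^m(\xi))\geq-c_0bp^m$. So the terms with $\alpha\ge1$ are small on $D_u$, and they do not affect $\chi_{Y_m}$. Only finitely many exponents remain. Write each as $\alpha=j/p^i$ with $p\nmid j$, and apply $\varphi^i$ to its term, which does not change the character. Collecting terms and changing signs gives the matrices $a_j(m)$. ∎

## 4. Periodicity and the proof of Theorem C

Let $G\subset\mathrm{GL}(\mathbb V)$ be the monodromy group of $M$, and let $G(m)$ be its subgroup acting trivially modulo $p^m$. Put $\Lambda=\mathfrak g\cap\mathfrak l$, which is a saturated submodule of $\mathfrak l$.

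We use standard facts about $p$-adic analytic groups [DDMS]. For large $m$ we have $G(m)=\exp(p^m\Lambda)$, and its Frattini subgroup is $G(m+1)$. If also $m>b$, then $g\mapsto p^{-m}(g-1)$ gives an isomorphism
$$G(m)/G(m+b)\cong\Lambda/p^b\Lambda\subset\mathfrak l/p^b\mathfrak l,$$
which agrees with $g\mapsto p^{-m}\log g$.

### 4.1. A fixed precision suffices

**Proposition 4.1.1.** *There is $b_0$ such that $G(m+b_0)\subset G^{\kappa p^m}\subset G(m)$ for all large $m$.*

*Proof.* The second inclusion follows from Lemma 2.1.1 and Theorem 3.3.1 with $b=1$.

Let $H_{m,b}\subset\Lambda/p^b\Lambda$ be the image of $G^{\kappa p^m}$. It is stable under the adjoint action of $G$, because $G^{\kappa p^m}$ is normal. If $H_{m,b}$ contains $p^{b-1}\Lambda/p^b\Lambda$, then $G^{\kappa p^m}\supset G(m+b-1)$, by the Frattini property.

Suppose the proposition is false. Then there are integers $m_i>i$ with $G(m_i+i)\not\subset G^{\kappa p^{m_i}}$. For $b\le i$, the group $H_{m_i,b}$ does not contain $p^{b-1}\Lambda/p^b\Lambda$. Pass to a subsequence along which $H_{m_i,b}$ is eventually constant for each $b$.

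These eventual values have an inverse limit $H\subset\Lambda$, which is a $G$-stable submodule and is not open. So $\mathfrak h=\mathbb Q_pH$ is a proper $G$-stable ideal of $\mathfrak g$.

There is a representation $\rho\colon G\to\mathrm{GL}_r(\mathbb Z_p)$ with infinite image whose derivative kills $\mathfrak h$. If $\mathfrak g/\mathfrak h$ is not abelian, take a stable lattice in the adjoint representation on $\mathfrak g/\mathfrak h$. If it is abelian, integrate a nonzero linear form on $\mathfrak g/\mathfrak h$ to a character of an open normal subgroup, and induce to $G$.

Choose $a$ with $d\rho(\Lambda)\subset p^{-a}M_r(\mathbb Z_p)$, and let $c$ be as in Proposition 2.3.1 for $\rho$. Fix $b$ with $cp^{b-a}\geq\kappa$. For large $i$, every $g\in G^{\kappa p^{m_i}}$ satisfies $\log g\in p^{m_i}(H+p^b\Lambda)$. Hence $\rho(g)\equiv1\pmod{p^n}$, where $n=m_i+b-a$. But $cp^n\ge\kappa p^{m_i}$, so this contradicts Proposition 2.3.1. ∎

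### 4.2. Valuations along a Frobenius orbit

This is the only step which uses that $k$ is algebraic over $\mathbb F_p$.

**Lemma 4.2.1.** *Let $y(m)$ be a Frobenius sequence in $W_b(C)$. There is $f\geq1$ such that, on each residue class of $m$ modulo $f$, one of the following holds for all large $m$: either $y(m)=0$, or $v_b(y(m))=Ap^m+B$ with fixed $A,B\in\mathbb Q$.*

*Proof.* Addition and multiplication of Witt vectors are polynomial, and $\varphi$ raises their components to the $p$th power. So each Witt component $w_l(m)$ of $y(m)$ is a finite sum $\sum_\nu c_\nu y_\nu^{p^m}$, with fixed $c_\nu,y_\nu\in C$.

Since $C$ has residue field $k$, the $k$-span of the $y_\nu$ has a basis $e_1,e_2,\dots$ with distinct valuations. Write $y_\nu=\sum_i\zeta_{\nu i}e_i$, with all $\zeta_{\nu i}$ in some field $\mathbb F_{p^f}$. Then
$$w_l(m)=\sum_i\Big(\sum_\nu c_\nu\zeta_{\nu i}^{p^m}\Big)e_i^{p^m}.$$
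The coefficients in parentheses depend only on $m$ modulo $f$. On a residue class, either they all vanish, or for large $m$ the valuation of $w_l(m)$ is that of the nonzero term with least $v(e_i)$. In the second case it is affine in $p^m$.

Finally, $v_b(y(m))=\min_{l<b}p^{-l}v(w_l(m))$. A minimum of finitely many affine functions of $p^m$ eventually agrees with one of them. ∎

### 4.3. The proof of Theorem C

Ramification groups in the upper numbering are compatible with quotients. So it suffices to treat the monodromy group $G$ itself.

Choose $b$ with $b\geq b_0+1+\lceil\log_pb\rceil$, and put
$$I_m=(\kappa bp^m,\ \kappa bp^{m+1}].$$
By Proposition 4.1.1, for large $m$ and all $u\in I_m$ we have
$$G(m+b)\subset G^u\subset G(m).$$
Thus $G^u$ is determined by its image $H^u$ in $\mathfrak l/p^b\mathfrak l$. More precisely, $G^u=\exp(p^m\Lambda^u)$, where $\Lambda^u$ is the preimage of $H^u$ in $\Lambda$.

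For each of the finitely many linear forms $\ell\colon\mathfrak l/p^b\mathfrak l\to\mathbb Z/p^b$, put
$$\beta_m(\ell)=\max_j\ -\frac{v_b\big(\ell(a_j(m))\big)}j\ \in\ \mathbb Q\cup\{-\infty\},$$
with $a_j(m)$ as in Theorem 3.3.1. Let $u\in I_m$ be rational. By that theorem and Lemmas 2.1.1 and 2.2.1(2), the form $\ell$ kills $H^u$ if and only if $u>\beta_m(\ell)$. A subgroup of $\mathfrak l/p^b\mathfrak l$ is the intersection of the kernels of the forms which kill it. Hence
$$H^u=\bigcap_{\ell\,:\,\beta_m(\ell)<u}\ker\ell.\tag{4.3.1}$$
The numbers $\beta_m(\ell)$ are rational and the filtration is decreasing, so (4.3.1) holds for real $u\in I_m$ as well.

By Lemma 4.2.1, there is $f$ such that on each residue class of $m$ modulo $f$, every $\beta_m(\ell)$ is eventually $-\infty$ or eventually affine in $p^m$. The endpoints of $I_m$ are also affine in $p^m$. So, on each residue class, the relative order of all these numbers is eventually constant.

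They cut $I_m$ into a fixed number of half-open intervals. On each interval, (4.3.1) shows that $\Lambda^u$ is constant and independent of $m$. Listing these intervals for $m=fj,\dots,fj+f-1$ gives the functions $u_i(j)$ and the lattices $\Lambda_i$. The leading coefficients are positive, because the endpoints are at least $\kappa bp^{fj}$. ∎

## 5. The genus of a geometric tower

It remains to insert Theorem C into the Riemann–Hurwitz formula, and to show that the period can exceed one.

### 5.1. The proof of Theorem A

For $x\in X\setminus U$, let $G$ be the image under $\rho$ of the inertia group at $x$, and let $d_x=\dim G\le d$. Let $G_n^u$ be the image of $G^u$ modulo $p^n$. By Hilbert's formula [Ser, IV §1], the different of $X_n/X$ above $x$, measured with the valuation at $x$, is
$$\mathfrak d_{x,n}=\int_{-1}^\infty\Big(1-\frac1{|G_n^u|}\Big)\,du.$$
The degree of $X_n\to X$ is a constant times $p^{dn}$ for large $n$, and
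$$2g_n-2=\deg(X_n/X)\Big(2g(X)-2+\sum_x\mathfrak d_{x,n}\Big).$$
So the first assertion of Theorem A follows from the next proposition.

**Proposition 5.1.1.** *There is $f\geq1$ such that, for large $n$,*
$$\mathfrak d_{x,n}=\alpha p^n+\beta+\gamma p^{-d_xn},$$
*where $\alpha,\beta,\gamma\in\mathbb Q$ depend only on $n$ modulo $f$.*

*Proof.* If $d_x=0$, then $\mathfrak d_{x,n}$ is eventually constant. Assume $d_x\geq1$. Apply Theorem C to $G$, and let $j_0$ be so large that its conclusion holds for $j\ge j_0$. Fix a residue class of $n$ modulo $f$.

For $u\le u_0(j_0)$, the group $G^u$ takes finitely many values, all open in $G$, on intervals with rational endpoints. The image of each modulo $p^n$ has order a constant times $p^{d_xn}$, for large $n$. So this range contributes $\beta+\gamma p^{-d_xn}$.

Now consider the interval $(u_{i-1}(j),u_i(j)]$, whose length has the form $a_ip^{fj}+b_i$. Let $p^{e_{i,1}},\dots,p^{e_{i,d_x}}$ be the elementary divisors of $\Lambda_i$ relative to $\mathfrak g\cap M_r(\mathbb Z_p)$. Near the identity, the exponential preserves congruence levels and Haar measure. So on this interval
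$$|G_n^u|=\prod_{l=1}^{d_x}p^{\max(0,\ n-fj-e_{i,l})}.$$
Choose $c\geq\max|e_{i,l}|$, and let $J$ be the largest $j$ with $n-fj\ge c$. The difference $n-fJ$ is constant on our residue class.

The intervals with $j>J$ contribute only when $n-fj>-c$. There is a fixed number of these, and each contributes a term $\alpha p^n+\beta$.

For $j_0\le j\le J$, we have $|G_n^u|^{-1}=\epsilon_ip^{-d_x(n-fj)}$ with constants $\epsilon_i\in\mathbb Q$. These intervals contribute
$$u_0(J+1)-u_0(j_0)-p^{-d_xn}\sum_i\epsilon_i\sum_{j=j_0}^J\big(a_ip^{(d_x+1)fj}+b_ip^{d_xfj}\big).$$
Neither geometric series has ratio $1$, so this also has the required form. ∎

If $d_x\ge1$, Proposition 2.3.1 shows that $\mathfrak d_{x,n}$ is at least a positive constant times $p^n$. So $\alpha>0$ on every residue class, which proves the last assertion of Theorem A. ∎

### 5.2. The proof of Theorem B

Let $p\geq5$, and let $E_\lambda$ be the Legendre family. Let $\Sigma$ be its set of supersingular parameters, which has $(p-1)/2\ge2$ elements. Let $\eta$ be the $\mathbb Z_p^\times$-valued character given by the first $p$-adic étale cohomology of $E_\lambda$ on the ordinary locus.

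By Igusa's theorem, at each point of $\Sigma$ the inertia group maps onto $\mathbb Z_p^\times$. Moreover, the last break of $\eta$ modulo $p^{j+1}$ is the number $u_j$ of (1.0.1). At the cusps, inertia has image of order at most $2$.

Fix $\lambda_0\in\Sigma$, and choose $c\in\mathbb F_{p^2}$ with $c^{p+1}=-1$. Put
$$\mu(\lambda)=\lambda_0+\frac{c(\lambda-\lambda_0)}{1+a(\lambda-\lambda_0)}.$$
For all but finitely many $a\in k$ we have $\Sigma\cap\mu^{-1}(\Sigma)=\{\lambda_0\}$. Fix such an $a$. Consider the family $E_\lambda\times E_{\mu(\lambda)}$ over its ordinary locus. Its sheaf $R^2\pi_*\mathbb Z_p$ is the character $\rho=\eta\cdot\mu^*\eta$.

At each point of $\Sigma\cup\mu^{-1}(\Sigma)$ other than $\lambda_0$, exactly one of the two factors is wildly ramified. So $\rho$ is surjective, and at those points its last break modulo $p^{j+1}$ is $u_j$ for $j\geq1$. Let $s_j$ be its last break modulo $p^{j+1}$ at $\lambda_0$.

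We compute $s_j$ by local class field theory, over a finite field of definition. The character $\eta$ modulo $p^{j+1}$ induces a nontrivial character of the graded piece of level $u_j$ of the unit group. The automorphism $\mu$ acts on this graded piece by multiplication by
$$c^{u_j}=(-1)^{1+p+\dots+p^{j-1}}=(-1)^j.$$
So $\eta$ and $\mu^*\eta$ induce the same character of it when $j$ is even, and inverse characters when $j$ is odd. Since $p$ is odd,
$$s_j=u_j\quad\text{for even }j\geq2,\qquad s_j<u_j\quad\text{for odd }j.\tag{5.2.1}$$

There are $(p-1)^2p^{j-1}$ primitive characters of $(\mathbb Z/p^{j+1})^\times$, and half of them are odd. For $j\geq2$, the conductor–discriminant formula therefore gives
$$2(g_{j+1}-g_j)=(p-1)^2p^{j-1}\big(c'+c''u_j+s_j\big),$$
with constants $c'$ and $c''$.

If $g_n$ were eventually a polynomial in $p^n$, then $s_j$ would eventually be a Laurent polynomial in $p^j$. It agrees with $u_j$ for all even $j\geq2$, so it would agree with $u_j$ for all large $j$. This contradicts (5.2.1). ∎
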